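\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{convention}{Convention}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{\mathbb{S}^n}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\va}{\varepsilon}
\newcommand{\lda}{\lambda}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\allowdisplaybreaks

\begin{document}

\title{The fractional conformal curvature flow on the unit sphere\\ at arbitrary energy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We describe the long-time behavior of the prescribed $Q$-curvature flow of order $2\sigma\in(0,2]$ on $\Sn$, $n\ge3$, for arbitrary initial data and with no pinching of the prescribed Morse function $f$. The scalar curvature flow is included. Either the flow converges, or a fixed number of bubbles concentrate, in continuous time, at critical points of $f$ with negative Laplacian. (When $n-2\sigma\in\{2,4\}$ we assume that solutions of bounded energy are compact.) If $n<2+2\sigma$, there is at most one bubble. If $n>2+2\sigma$, every set of such critical points occurs, and arbitrarily many bubbles can concentrate at the same point. At a local maximum we find the sharp threshold for this phenomenon in terms of the Hessian of $f$.

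\medskip
{\bf 2020 MSC:} 53E99, 35B44, 35R11 (53C18, 35B40, 35K55)
\end{abstract}

\section{Introduction}

Let $n\ge3$ and $0<\sigma\le1$, and put
\[
\tau=n-2\sigma,\qquad p=\frac{n+2\sigma}{n-2\sigma},\qquad q=p+1 .
\]
The conformally covariant operator $P_\sigma$ of the round sphere $(\Sn,g_{\Sn})$ multiplies spherical harmonics of degree $l$ by $\Gamma(l+\frac n2+\sigma)/\Gamma(l+\frac n2-\sigma)$. The metric $g=u^{4/\tau}g_{\Sn}$ has $Q$-curvature $R^g_\sigma=u^{-p}P_\sigma u$, which for $\sigma=1$ is a multiple of the scalar curvature. The Nirenberg problem asks which functions $f$ arise in this way; see \cite{BC,CY,Li} for $\sigma=1$ and \cite{JLX1,JLX2} for $\sigma<1$.

For smooth $f>0$, the associated gradient flow is
\begin{equation}\label{flow0}
\frac{\partial g}{\partial t}=-(R^g_\sigma-\alpha f)\,g,\qquad \alpha(t)=\frac{\int_{\Sn}R^g_\sigma\,\ud V_g}{\int_{\Sn}f\,\ud V_g}.
\end{equation}
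Following work of Struwe \cite{S05} and Malchiodi-Struwe \cite{MS} in the critical order, it was studied by Chen-Xu \cite{CX} for $\sigma=1$, by Xu-Zhang \cite{XZ} for $\sigma=1/2$, and by Chen-Ho \cite{CH} for $\sigma\in(0,1)$. It exists for all time but need not converge. The divergent flow lines are analyzed in \cite{CX,CH} for small initial energy and under a pinching condition such as
\begin{equation}\label{pinch}
\max f/\min f<2^{\frac{2\sigma}{n-2\sigma}},
\end{equation}
and in \cite{CH} also under the restriction $\sigma>1/2$. The bounds on the energy and on $f$ leave room for only one bubble.

For constant $f$ the flow on $\Sn$ converges for all data, by Ye \cite{Ye} and Jin-Xiong \cite{JX}; see \cite{Brendle,CSS,ACH} for other manifolds. For nonconstant $f$ and $\sigma=1$, Mayer \cite{Mayer1} obtained convergence criteria on non-spherical manifolds of dimensions $3$, $4$ and $5$. In high dimensions, configurations of several bubbles have been studied through pseudo-gradient flows, by Bahri \cite{Bahri} and Mayer \cite{Mayer2}, and through subcritical approximation, by Malchiodi-Mayer \cite{MM1,MM2}. For bounded energy and zero weak limit, both methods lead to \emph{simple} blow-up: there is at most one bubble at each critical point of $f$ with negative Laplacian. Mayer \cite{Mayer3} observed that the geometric flow may diverge although a small modification of it does not. To our knowledge, the behavior of \eqref{flow0} itself on $\Sn$ at arbitrary energy has not been determined. This is the question we address.

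It is convenient to normalize. Let $P=P_\sigma/P_\sigma(1)$, define $u$ by
\[
\big(\alpha/P_\sigma(1)\big)^{1/\sigma}g=u^{4/\tau}g_{\Sn},
\]
and from now on let $t$ denote the new time $\frac{2(n+1)}{n}\int_0^t\alpha$. Since $\alpha$ stays between two positive constants, the metric and the time change by bounded factors. The stationary equation becomes
\begin{equation}\label{stat}
Pz=fz^p,\qquad z\ge0\quad\text{on }\Sn .
\end{equation}
For $f=1$ its positive solutions are the bubbles
\[
U_{a,\lda}(x)=\Big(\frac{4\lda}{4+(\lda^2-1)|x-a|^2}\Big)^{\tau/2},\qquad a\in\Sn,\ \lda\ge1 .
\]
Throughout the paper we assume, as in \cite{CX,CH}:
\begin{itemize}
\item[(H)] $f$ is a smooth positive Morse function, and $\Delta f\ne0$ at its critical points.
\end{itemize}
We write
\[
\cC=\{x\in\Sn;\ \nabla f(x)=0,\ \Delta f(x)<0\},\qquad \gamma(x)=\frac{|\Delta f(x)|}{n-2}.
\]
We shall also use the following property.
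\begin{itemize}
\item[(C)] Every $H^\sigma$-bounded set of solutions of \eqref{stat} is precompact in $H^\sigma(\Sn)$.
\end{itemize}
It follows from (H) unless $\tau\in\{2,4\}$, that is, unless $(n,\sigma)$ is $(3,\frac12)$, $(4,1)$, $(5,\frac12)$ or $(6,1)$; see Proposition \ref{prop:compact}. For $(4,1)$ it holds for an open dense set of $f$ by \cite{Li}.

Our first theorem describes every flow line.

\begin{theorem}\label{thm:1}
Assume {\rm(H)}, and if $\tau\in\{2,4\}$ assume also {\rm(C)}. For every initial metric there are an integer $m\ge0$, points $x_1,\dots,x_m\in\cC$ (not necessarily distinct), $C^1$ functions $a_j(t)\to x_j$ and $\lda_j(t)\to\infty$, and a compact connected set $\Omega$ of solutions of \eqref{stat} such that, as $t\to\infty$,
\begin{equation}\label{resol}
\inf_{z\in\Omega}\Big\|u(t)-z-\sum_{j=1}^mf(x_j)^{-\frac{\tau}{4\sigma}}U_{a_j(t),\lda_j(t)}\Big\|_{H^\sigma}\to0
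\end{equation}
and $\lda_i/\lda_j+\lda_j/\lda_i+\lda_i\lda_j|a_i-a_j|^2\to\infty$ for $i\neq j$. Moreover:
\begin{itemize}
\item[(i)] If $m=0$, then $u(t)$ converges uniformly to a positive solution of \eqref{stat}.
\item[(ii)] If $m\ge1$ and $\tau<4$, then $\Omega=\{0\}$. If $\tau\le2$, the $x_j$ are distinct. If $\tau<2$, then $m\le1$.
\item[(iii)] $\limsup_{t\to\infty}\lda_j(t)^2/t\le2\gamma(x_j)$. If the $x_j$ are distinct and $\tau\notin\{2,4\}$, or if $m=1$ and $\Omega=\{0\}$, then $\lda_j(t)^2/t\to2\gamma(x_j)$.
\end{itemize}
\end{theorem}

So for $n<2+2\sigma$ the single-bubble picture of \cite{CX,CH} holds for all $f$ satisfying (H) and all data. For $n>2+2\sigma$ one might expect the simple blow-up found by the other methods. This is false in general. For $x\in\cC$ let $\mu(x)$ be the smallest positive eigenvalue of $-\nabla^2f(x)$, and set
\[
\kappa(x)=\frac{\mu(x)}{\gamma(x)}=\frac{(n-2)\,\mu(x)}{|\Delta f(x)|}.
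\]

\begin{theorem}\label{thm:2}
Assume {\rm(H)}. Let $x_1,\dots,x_m\in\cC$, where $m=1$, or $m\geq 2$ and $\tau>2$. Suppose that every point $x$ which appears more than once in this list satisfies
\begin{equation}\label{threshold}
\kappa(x)<1-\frac{2}{n-2\sigma}.
\end{equation}
Then there is a smooth initial metric for which \eqref{resol} holds with these points, with $\Omega=\{0\}$, and with $\lda_j(t)^2/t\to2\gamma(x_j)$.
\end{theorem}

At local maxima the threshold \eqref{threshold} is sharp.

\begin{theorem}\label{thm:3}
In the setting of Theorem \ref{thm:1}, let $\tau>2$ and let $x_*$ be a local maximum point of $f$ with $\kappa(x_*)>1-\frac{2}{n-2\sigma}$. Then, for every initial metric, $x_*$ appears at most once among $x_1,\dots,x_m$.
\end{theorem}

For example, let $f=2+x_{n+1}$. By the Kazdan-Warner obstruction (see \cite{JLX1}), zero is the only solution of \eqref{stat}, and $\kappa=1-\frac2n$ at the north pole. Hence \emph{every} flow line forms exactly one bubble, at the north pole, with $\lda^2/t\to\frac{2n}{n-2}$. On the other hand, if $\tau>2$ and the Hessian at a maximum has one sufficiently small eigenvalue, then any number of bubbles can concentrate there. This applies to the scalar curvature flow in every dimension $n\ge5$. Since $\kappa$ is unchanged when $f$ is replaced by $1+\delta f$, pinching does not prevent it.

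The threshold has a simple origin. A free bubble has width $t^{-1/2}$, and its center can approach $x$ as slowly as $t^{-\kappa/2}$. Two such bubbles interact with strength $t^{-(1-\kappa)\tau/2}$, while the force that concentrates each of them has size $t^{-1}$.

Some questions remain open. The set $\Omega$ is a single point if $m=0$, if $\tau<4$, or if the solutions of \eqref{stat} are isolated, but we do not prove this in the remaining case. We also do not treat equality in \eqref{threshold}, or the analogue of Theorem \ref{thm:3} at saddle points.

The main difficulty is that the scales $\lda_j$ need not be comparable. In the usual expansions around a sum of bubbles, the error made at the widest bubble exceeds the leading term at the narrowest one. We therefore study each bubble in its own conformal frame. There the other bubbles enter through a term which is nonnegative by convexity, and we obtain equations of motion whose errors involve only the bubble's own scale, its own interactions, and the energy dissipation. The equations for one bubble go back to \cite{S05,MS,CX,CH}. Weighted sums of the $\log\lda_j$ are used in \cite{Bahri,Mayer1}, and \eqref{F1} below is a scale-by-scale relative of the gradient bound in \cite{MM1}. For multi-bubble dynamics in the energy-critical heat equation, see Kim-Merle \cite{KM}.

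Section \ref{sec:prelim} collects known facts. Section \ref{sec:blowup} estimates the force on each bubble. Theorems \ref{thm:1} and \ref{thm:3} are proved in Section \ref{sec:dyn}, and Theorem \ref{thm:2} in Section \ref{sec:exist}.

\section{Preliminaries}\label{sec:prelim}

\begin{convention}
Integrals over $\Sn$ and the norms $\|\cdot\|_s$ of $L^s$ refer to the round measure of total mass one. We put $\|u\|^2=\int uPu$, so that Sobolev's inequality reads $\|u\|_q\le\|u\|$, and $q'=q/p<2$. The letter $x$ also denotes the position vector of $\Sn\subset\R^{n+1}$; thus $P1=1$ and $Px=px$.
\end{convention}

For smooth $u>0$ let
\[
R=u^{-p}Pu,\qquad F=F(u)=\Big(\int(R-f)^2u^q\Big)^{1/2},\qquad I(u)=\frac12\|u\|^2-\frac1q\int fu^q .
\]
When $\|u\|_q$ is bounded, $\|I'(u)\|_{H^{-\sigma}}\le\|(R-f)u^p\|_{q'}\lesssim F$. In our normalization \eqref{flow0} reads
\begin{equation}\label{flow}
\partial_tu=-c_*(R-f)u+\chi(t)u,\qquad \|u\|^2=\int fu^q,\qquad c_*=\frac{n\tau}{8(n+1)} .
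\end{equation}
The constraint gives $I(u)=\frac\sigma n\|u\|^2\ge c>0$ and $I(u)=\max_{\theta>0}I(\theta u)$. Differentiating it gives $|\chi|\lesssim F+F^2$. Since $I'(u)u=0$,
\begin{equation}\label{diss}
\frac{\ud}{\ud t}I(u)=-c_*F^2,\qquad\text{and so}\qquad\int_0^\infty F^2\,\ud t<\infty .
\end{equation}

The next result is \cite[Theorem 1.1, Lemmas 3.2 and 4.3]{CH} for $\sigma<1$, and is in \cite{CX} for $\sigma=1$. It requires neither \eqref{pinch} nor small energy.

\begin{prop}\label{prop:global}
For every smooth initial metric, \eqref{flow0} has a unique smooth global solution. The function $\alpha$ stays between two positive constants, and $\int|R-f|^su^q\to0$ as $t\to\infty$ for every $1\le s<\infty$.
\end{prop}

On bounded time intervals the a priori estimates behind this result are uniform over $C^\infty$-compact sets of positive data. By uniqueness, $u(t)\in H^\sigma$ depends continuously on such data.

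We identify $(a,\lda)$ with the point $\xi$ of the Poincar\'e ball at hyperbolic distance $r=\log\lda$ from the origin $o$ in the direction $a$, and we write $\va=1/\lda$. The hyperbolic metric is $\ud r^2+\sinh^2r\,g_{\Sn}$, and $U_\xi=\big((1-|\xi|^2)/|x-\xi|^2\big)^{\tau/2}$. For $\va_i,\va_j\le1/2$ the hyperbolic distance satisfies
\begin{equation}\label{dist}
e^{d(\xi_i,\xi_j)}\asymp\frac{\va_i^2+\va_j^2+|a_i-a_j|^2}{\va_i\va_j}.
\end{equation}
Let $\phi_\xi$ be the hyperbolic translation along the line through $a$ which takes $o$ to $\xi$. In the stereographic coordinate $y\in a^\perp$, given by
\begin{equation}\label{stereo}
x=\frac{(1-|y|^2)a+2y}{1+|y|^2},
\end{equation}
it acts on $\Sn$ as $y\mapsto\va y$. The operator $T_\xi u=(u\circ\phi_\xi)|\det\ud\phi_\xi|^{1/q}$ preserves $\|u\|$, $\|u\|_q$ and $\int u^pv$. It satisfies $PT_\xi u=(R\circ\phi_\xi)(T_\xi u)^p$ and $T_\xi U_{\phi_\xi(\zeta)}=U_\zeta$.

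As a function of $\zeta$, $U_\zeta(x)$ is an eigenfunction of the hyperbolic Laplacian with eigenvalue $-\frac14\tau(n+2\sigma)$, and its gradient at $o$ is $\frac\tau2x$. Hence $\int U_\xi^pU_\zeta=\Phi(d(\xi,\zeta))$, where $\Phi$ is a positive radial eigenfunction. In particular
\begin{equation}\label{Phi}
\Phi'<0\ \text{ on }(0,\infty),\qquad\Phi''(0)=-\frac{\tau(n+2\sigma)}{4(n+1)},\qquad\Phi(\infty)=0 .
\end{equation}

For a point $\xi_j=(a_j,\lda_j)$ we always write $A_j=f(a_j)^{-\tau/(4\sigma)}$, so that $f(a_j)A_j^{p-1}=1$. We recall the global compactness theorem \cite{S84,PP,FG} (see also \cite[Lemma 5.2]{CH}), combined with the classification \cite{CLO} of the positive solutions of $Pv=v^p$.

\begin{prop}\label{prop:struwe}
Let $u_k\ge0$ be bounded in $H^\sigma$ with $I'(u_k)\to0$. Along a subsequence,
\[
u_k=z+\sum_{j=1}^mA_j^kU_{\xi_j^k}+o(1)\ \text{ in }H^\sigma,\qquad I(u_k)=I(z)+\frac\sigma n\sum_{j=1}^m(A_j^k)^2+o(1),
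\]
where $z$ solves \eqref{stat}, $\va_j^k\to0$, and $d(\xi_i^k,\xi_j^k)\to\infty$ for $i\ne j$.
\end{prop}

The operator $G=P^{-1}$ has kernel $c|x-x'|^{-\tau}$, which is bounded below by a positive constant. Nonzero solutions of \eqref{stat} are smooth and positive, with $\|z\|_q\ge c$. An $H^\sigma$-compact set of them is uniformly bounded above, by the Brezis-Kato argument. It is also uniformly bounded below, because $z=G(fz^p)\gtrsim\int z^p$.

\begin{lemma}\label{lem:linear}
If $\psi$ is smooth and $P\psi-p\psi=S$, then $|\psi|\lesssim G|S|+|\int\psi x|$ pointwise.
\end{lemma}

\begin{proof}
The operator $G$ is compact on $L^1$, and the kernel of $1-pG$ is spanned by the coordinate functions. Hence $\|\psi\|_1\lesssim\|S\|_1+|\int\psi x|$. Iterating $\psi=GS+pG\psi$ gives
\[
\psi=\sum_{l=1}^Lp^{l-1}G^lS+p^LG^L\psi .
\]
The kernel of each $G^l$ is $O(|x-x'|^{-\tau})$, and that of $G^L$ is bounded for large $L$. Since $\|S\|_1\lesssim G|S|$, the lemma follows.
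\end{proof}

\section{Blow-up analysis}\label{sec:blowup}

Fix $m_0$ and $C_0$. We say that a smooth $u>0$ is \emph{$\eta$-close} to the configuration $(z;\xi_1,\dots,\xi_m)$ if $m\le m_0$, either $z=0$ or $C_0^{-1}\le z\le C_0$, and
\[
\va_j\le\eta,\qquad d(\xi_i,\xi_j)\ge1/\eta\quad(i\ne j),\qquad\Big\|u-z-\sum_jA_jU_{\xi_j}\Big\|_q\le\eta .
\]
In this section $\eta$ is small, $o(1)$ tends to zero with $\eta$, and constants depend only on $n,\sigma,f,m_0,C_0$. Set
\[
h(\xi)=h_u(\xi)=\int u^pU_\xi .
\]
The configuration is \emph{centered} if every $\xi_j$ is a critical point of $h$. Equivalently, $\int(T_{\xi_j}u)^px=0$ for every $j$.

\begin{lemma}\label{lem:center}
If $u$ is $\eta$-close to $(z;\xi_1,\dots,\xi_m)$, then each $\xi_j$ is within distance $o(1)$ of a nondegenerate critical point of $h$. If $u$ is $\eta$-close to two centered configurations, then their sets of points $\xi_j$ coincide.
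\end{lemma}

\begin{proof}
Since $p<q$, the other terms of the configuration are small in $L^p$ after applying $T_{\xi_j}$. Thus $\|T_{\xi_j}u-A_j\|_p=o(1)$. Consequently $h=A_j^p\Phi(d(\cdot,\xi_j))+o(1)$ in $C^2$ on any ball of fixed radius about $\xi_j$. By \eqref{Phi}, $h$ has exactly one critical point in such a ball, and this point is nondegenerate and $o(1)$-close to $\xi_j$.

Let $\xi$ be a point of a second centered configuration. Then
\[
c\le h(\xi)\lesssim\Phi(d(\xi,o))+\sum_j\Phi(d(\xi,\xi_j))+\eta^p .
\]
So $\xi$ is within a bounded distance of some $\xi_j$, and therefore equals it.
\end{proof}

Let $u$ be $\eta$-close to a centered configuration. Put $\xi_0=o$ and
\[
E_{ij}=e^{-\frac\tau2d(\xi_i,\xi_j)},\qquad E_j=\sum_{i\ne j}E_{ij}\qquad(1\le j\le m),
\]
where the index $i=0$ is included exactly when $z\ne0$. Note that $E_{0j}=\va_j^{\tau/2}$.

Let $\theta_{ij}\in\Sn$ be the direction of $\phi_{\xi_j}^{-1}(\xi_i)$. We write $i\prec j$ (the bubble $i$ lies inside the bubble $j$) if $\theta_{ij}\cdot a_j>-\frac12$. This never holds for $i=0$, since $\theta_{0j}=-a_j$. With $d=d(\xi_i,\xi_j)$, the hyperbolic law of cosines reads
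\[
\cosh r_i=\cosh r_j\cosh d+(\theta_{ij}\cdot a_j)\sinh r_j\sinh d .
\]
So $i\prec j$ implies $\va_i\lesssim\va_je^{-d}$, and with \eqref{dist} we get
\begin{equation}\label{inside}
i\prec j\quad\Longrightarrow\quad\va_i=o(\va_j)\quad\text{and}\quad|a_i-a_j|\lesssim\va_j .
\end{equation}
Put $E_j^{\rm in}=\sum_{i\prec j}E_{ij}$ and $e_j=F^2+\va_j^{5/2}$. Define $\psi_j$, $\Xi_j$ and the \emph{force} $\cF_j\in\R^{n+1}$ by
\begin{gather*}
T_{\xi_j}u=A_j(1+\psi_j),\qquad \Xi_j=A_j^{-1}\big((R-f)\circ\phi_{\xi_j}\big)(T_{\xi_j}u)^p,\\
\cF_j=-\frac n4f(a_j)\int\Xi_j\,x .
\end{gather*}
We split $\cF_j=\cF_j^ra_j+\cF_j^\perp$ with $\cF_j^\perp\perp a_j$. Clearly $|\cF_j|\lesssim\|\Xi_j\|_{q'}\lesssim F$.

The following proposition is the key estimate. No smallness of $F$ is assumed.

\begin{prop}\label{prop:force}
There are $c,C>0$ such that, for small $\eta$ and every $j$,
\begin{gather}
E_j+\va_j|\nabla f(a_j)|\le C(F+\va_j^2),\label{F1}\\
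-CE_j-Ce_j\le\cF_j^r+\frac{\va_j^2\Delta f(a_j)}{n-2}\le-cE_j+CE_j^{\rm in}+Ce_j,\label{F2}\\
\Big|\cF_j^\perp-\frac{\va_j}{2}\nabla f(a_j)\Big|\le C(E_j+e_j),\label{F3}\\
\int|(1+\psi_j)^p-1|\le C(F+\va_j^{3/2}).\label{F4}
\end{gather}
\end{prop}

\begin{proof}
We drop the index $j$. Let
\[
K=\frac{f\circ\phi_\xi}{f(a)},\qquad N=(1+\psi)^p-1-p\psi\ge0 .
\]
The function $K$ lies between two positive constants, and
\begin{equation}\label{eqpsi}
P\psi-p\psi=(K-1)+p(K-1)\psi+KN+\Xi .
\end{equation}
Since $Px=px$, testing with $x$ gives
\begin{equation}\label{three}
\cF=\frac n4f(a)\Big[\int(K-1)x+p\int(K-1)\psi x+\int KNx\Big].
\end{equation}

\emph{Step 1. The first term.} In the coordinate \eqref{stereo} the measure is a multiple of $(1+|y|^2)^{-n}\ud y$, and for all $y$,
\[
f\circ\phi_\xi=f(a)+2\va\nabla f(a)\cdot y+2\va^2\nabla^2f(a)(y,y)+O(|\va y|^{5/2}).
\]
The function $|y|^{5/2}$ is integrable because $n\ge3$. Also $\int\frac{|y|^2}{1+|y|^2}=\frac12$ and $\int|y|^2=\frac n{n-2}$. Hence
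\begin{equation}\label{first}
\frac n4f(a)\int(K-1)x=\frac\va2\nabla f(a)-\frac{\va^2\Delta f(a)}{n-2}\,a+O(\va^{5/2}).
\end{equation}
From $|K-1|\lesssim\va|\nabla f(a)||y|+\min\{1,|\va y|^2\}$ we obtain
\begin{equation}\label{X}
X:=F+\|K-1\|_2\lesssim F+\va|\nabla f(a)|+\va^{3/2}.
\end{equation}
As $K$ is bounded, $\|K-1\|_s=o(1)$ for every $s<\infty$.

\emph{Step 2. The remainder.} By hypothesis,
\[
\psi=V+w,\qquad\|w\|_q\lesssim\eta,\qquad V\asymp\sum_{i\ne j}V_i,\qquad V_i=T_\xi U_{\xi_i}\asymp\Big(\frac{\delta_i}{\delta_i^2+|x-\theta_{ij}|^2}\Big)^{\tau/2},
\]
where $\delta_i=e^{-d(\xi_i,\xi_j)}$. Let $\delta=\max\delta_i$, so that $E\asymp\delta^{\tau/2}$. (If the sum is empty, $V=0$ and $\delta=0$.)

Define $\cN(\ell)=\ell^2$ for $0\le\ell\le1$ and $\cN(\ell)=\ell^p$ for $\ell\ge1$. Then $N\asymp\cN(|\psi|)$ and $\cN(\ell+\ell')\lesssim\cN(\ell)+\cN(\ell')$. We claim that
\begin{equation}\label{claim}
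\int\cN(|w|)\le o(1)E+CX^2 .
\end{equation}

Since the configuration is centered, $p\int\psi x=-\int Nx$. Lemma \ref{lem:linear} and \eqref{eqpsi} therefore give
\begin{equation}\label{pointwise}
|\psi|\lesssim G\big(N+|K-1||\psi|\big)+G\big(|K-1|+|\Xi|\big).
\end{equation}
We have $GV_i^p=V_i$. Also $GV_i\lesssim V_i$, as one sees by applying $G$ to the two bounds $V_i\lesssim\delta_i^{-\tau/2}$ and $V_i\lesssim\delta_i^{\tau/2}|x-\theta_{ij}|^{-\tau}$. As $\cN(\ell)\le\ell+\ell^p$, it follows that $G\cN(V)\lesssim V$.

Let $W=\cN(|w|)/|w|+|K-1|$. Since $q/(p-1)=n/(2\sigma)$, we have $\|W\|_{n/(2\sigma)}=o(1)$. Insert $N\lesssim\cN(V)+\cN(|w|)$ into \eqref{pointwise}, and use $|\psi|\le V+|w|$ and $|w|\le V+|\psi|$. This gives
\[
|w|\le\mathcal A|w|+(CV+\mathcal AV)+CG(|K-1|+|\Xi|),\qquad\text{where }\ \mathcal A\varphi:=CG(W\varphi).
\]
Fix $s$ with $n/\tau<s<\min\{p,4n/(3\tau)\}$. By the H\"older and Hardy-Littlewood-Sobolev inequalities, the positive operator $\mathcal A$ has norm $o(1)$ on both $L^s$ and $L^q$. Summing the Neumann series, we get $|w|\le\rho_1+\rho_2$ with $\rho_1,\rho_2\ge0$ and
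\[
\|\rho_1\|_s\lesssim\|V\|_s\lesssim\delta^{\frac ns-\frac\tau2},\qquad\|\rho_2\|_q\lesssim\big\||K-1|+|\Xi|\big\|_{q'}\lesssim X .
\]
Write $|w|=w_1+w_2$ with $w_1=\min\{|w|,\rho_1\}$, so that $0\le w_2\le\rho_2$. Both functions have $L^q$ norm $O(\eta)$. As $\cN(\ell)\le\ell^2+\ell^q$ and $q>2$,
\[
\int\cN(w_2)\lesssim\|w_2\|_q^2\lesssim X^2 .
\]
The exponent $\frac ns-\frac\tau2$ is affine in $1/s$ and vanishes at $s=q$. Interpolating between $L^s$ and $L^q$ thus yields
\[
\int w_1^p\le o(1)\,\delta^{n-p\tau/2}=o(1)\,\delta^{\tau/2}.
\]
Finally, $\int_{\{w_1\le1\}}w_1^2$ is at most $C\delta^{n-s\tau/2}$ if $s\le2$, and at most $C\delta^{2n/s-\tau}$ if $s>2$. By the choice of $s$, both exponents exceed $\tau/2$. This proves \eqref{claim}.

\emph{Step 3. The other two terms.} For each $i$ we have $\int\cN(V_i)\lesssim E_{ij}$. The ball of radius $\delta_i$ about $\theta_{ij}$ contributes at least $cE_{ij}$ to this integral, and the complement of a ball of fixed radius contributes $o(1)E_{ij}$. Moreover,
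\[
c\,\cN(V_i)-C\cN(|w|)\le N\le C\sum_{l\neq j}\cN(V_l)+C\cN(|w|).
\]
With \eqref{claim}, this gives $\int N\lesssim E+X^2$. Let $\Sigma=\{x\cdot a\le-\frac14\}$. If $i\not\prec j$, then $\Sigma$ contains a ball of fixed radius about $\theta_{ij}$. Therefore
\begin{equation}\label{sign}
\int KN\,x\cdot a\le-c\int_\Sigma N+C\int_{\Sn\setminus\Sigma}N\le-cE+CE^{\rm in}+CX^2 .
\end{equation}

Next, multiply \eqref{pointwise} by $|K-1|$ and integrate. Since $G$ is symmetric and $\sup G|K-1|=o(1)$, we can absorb one term and obtain
\begin{equation}\label{cross}
\int|K-1||\psi|\le o(1)\int N+CX^2\le o(1)E+CX^2 .
\end{equation}
Integrating \eqref{pointwise} itself now gives
\begin{equation}\label{L1}
\int|(1+\psi)^p-1|\le\int(p|\psi|+N)\lesssim E+X+X^2 .
\end{equation}
Equations \eqref{three}, \eqref{first}, \eqref{sign} and \eqref{cross} prove \eqref{F2} and \eqref{F3} with $X^2+\va^{5/2}$ in place of $e_j$.

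\emph{Step 4. Induction on the scale.} Estimates \eqref{F1} and \eqref{F4} are trivial if $F\ge1$, so in proving them we may assume $F\le1$. Then $X^2\lesssim F+\va_j^2$. From $|\cF_j|\lesssim F$ and the preliminary form of \eqref{F2},
\[
E_j\lesssim F+\va_j^2+\sum_{i\prec j}E_i .
\]
By \eqref{inside}, induction in the order of increasing $\va_j$ gives $E_j\lesssim F+\va_j^2$. The preliminary form of \eqref{F3} then gives the same bound for $\va_j|\nabla f(a_j)|$. This is \eqref{F1}. It implies $X\lesssim F+\va_j^{3/2}$, which completes the proofs of \eqref{F2} and \eqref{F3}. With \eqref{L1} it also gives \eqref{F4}.
\end{proof}

\begin{prop}\label{prop:compact}
If $\tau\notin\{2,4\}$, then {\rm(H)} implies {\rm(C)}.
\end{prop}

\begin{proof}
Otherwise Proposition \ref{prop:struwe} and Lemma \ref{lem:center} give a sequence of solutions which are $o(1)$-close to centered configurations with $m\ge1$. Here $F=0$ and $\cF_j=0$. By \eqref{F1}, each $a_j$ is within distance $O(\va_j)$ of a critical point of $f$. By (H), \eqref{F1} and \eqref{F2}, we have $E_j\asymp\va_j^2$ for every $j$.

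Pass to a subsequence along which $\va_j$ is the largest scale and all ratios $\va_i/\va_j$ converge. If $\va_i=o(\va_j)$, then $E_{ij}\le E_i=o(\va_j^2)$. If $\va_i\asymp\va_j$ with $i\ne j$, then $a_i$ and $a_j$ tend to different critical points, since $d(\xi_i,\xi_j)\to\infty$. In that case $E_{ij}\asymp\va_j^\tau$. Thus $E_j$ is $o(\va_j^2)$ plus a term which is zero, or comparable to $\va_j^\tau$, or comparable to $\va_j^{\tau/2}$. Since $E_j\asymp\va_j^2$, we must have $\tau\in\{2,4\}$.
\end{proof}

\section{Finite dimensional dynamics}\label{sec:dyn}

\begin{lemma}\label{lem:ode}
Suppose that a solution $u(t)$ of \eqref{flow} of bounded energy is $\eta$-close to centered configurations with continuous points $\xi_j(t)$, where $\eta$ is small. Then $\xi_j$ is $C^1$, its hyperbolic speed is $O(F)$, and
\begin{gather}
-CE_j-Ce_j\le\dot r_j+\frac{\va_j^2\Delta f(a_j)}{n-2}\le-cE_j+CE_j^{\rm in}+Ce_j,\label{ode-r}\\
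\dot a_j=\va_j^2\nabla f(a_j)+O\big(\va_j(E_j+e_j)\big),\qquad|\dot a_j|\lesssim\va_jF .\label{ode-a}
\end{gather}
\end{lemma}

\begin{proof}
The critical point $\xi_j$ is nondegenerate, so it is $C^1$ in $t$ and $\nabla^2h\,\dot\xi_j=-\partial_t\nabla h$. We identify the tangent space at $\xi_j$ with $\R^{n+1}$ by means of $\phi_{\xi_j}$, so that $\dot\xi_j=\dot r_ja_j+(\sinh r_j)\dot a_j$. The term $\chi u$ in \eqref{flow} contributes $p\chi\nabla h=0$. Hence
\[
\partial_t\nabla h=-\frac{pc_*\tau}{2}A_j\int\Xi_jx,\qquad\nabla^2h=A_j^p\Phi''(0)\Big(\mathrm{Id}+O\Big(\int|(1+\psi_j)^p-1|\Big)\Big).
\]
The last integral is $o(1)$, and it satisfies \eqref{F4}. By \eqref{Phi} and the value of $c_*$, we get $|\dot\xi_j|\lesssim F$ and
\[
\dot\xi_j=\cF_j+O\big(F(F+\va_j^{3/2})\big)=\cF_j+O(e_j).
\]
Now apply \eqref{F2} and \eqref{F3}, using $\sinh r_j=(1-\va_j^2)/(2\va_j)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
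From now on $o(1)$ refers to $t\to\infty$.

\emph{Step 1. Continuous parameters.} Let $\cS$ be the set of solutions of \eqref{stat} with energy at most $I(u(0))$. It is compact by (C), and $0$ is an isolated point of it. Apply Propositions \ref{prop:global} and \ref{prop:struwe} to arbitrary sequences of times, and then Lemma \ref{lem:center}. We find, for every large $t$, a function $z(t)\in\cS$ and a centered configuration with $\va_j=o(1)$, $E_j=o(1)$ and
\[
\Big\|u(t)-z(t)-\sum A_jU_{\xi_j}\Big\|=o(1).
\]
The number of bubbles is bounded in terms of the energy. By the implicit function theorem, the points $\xi_j$ at one time continue to a centered configuration at all nearby times. By the uniqueness in Lemma \ref{lem:center}, the continued points are those chosen at the nearby times. So $m$ is constant for large $t$, and the $\xi_j(t)$ can be labeled as $C^1$ curves.

Let $\Omega$ be the set of limit points of $u(t)$ in $L^1$. It is connected, and it is a compact subset of $\cS$. Since $u(t)-z(t)\to0$ in $L^1$, the $H^\sigma$ distance from $z(t)$ to $\Omega$ tends to zero. In particular, either $\Omega=\{0\}$ and $z(t)=0$ for all large $t$, or $z(t)\ne0$ for all large $t$.

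\emph{Step 2. The narrowest bubble.} Let $m\ge1$. Let $J$ be a nonempty set of indices such that, for large $t$, $j\in J$ and $i\prec j$ imply $i\in J$. The function $r_J=\max_{j\in J}r_j$ is locally Lipschitz. For almost every $t$ its derivative equals $\dot r_j$ for an index $j$ attaining the maximum, and $E_j^{\rm in}=0$ for such $j$ by \eqref{inside}. Thus
\begin{equation}\label{inner}
\dot r_J\le\Big(-\frac{\Delta f(a_j)}{n-2}+o(1)\Big)\va_j^2-cE_j+CF^2,\qquad\va_j=e^{-r_J}.
\end{equation}
Take $J=\{1,\dots,m\}$ and put $\tilde r=r_J+C\int_t^\infty F^2$. By \eqref{diss}, $\tilde r=r_J+o(1)$, and \eqref{inner} gives $\frac{\ud}{\ud t}e^{2\tilde r}\le C$. Hence
\begin{equation}\label{lower}
\va_j(t)^2\ge c/t\qquad\text{for all }j\text{ and all large }t .
\end{equation}

\emph{Step 3. The centers converge to critical points.} Fix $j$ and $\delta>0$. At large times when $|\nabla f(a_j)|\ge\delta$, \eqref{F1} gives $\va_j\le C_\delta F$, and then \eqref{ode-a} gives $|\dot a_j|\le C_\delta F^2$. The first inequality cannot hold for all large $t$, by \eqref{diss} and \eqref{lower}. The second shows that the part of the curve $a_j$ in $\{|\nabla f|\ge\delta\}$ has finite length, so the curve crosses $\{\delta\le|\nabla f|\le2\delta\}$ only finitely often. Hence $|\nabla f(a_j)|\le2\delta$ for large $t$. As $\delta$ is arbitrary and the critical points are isolated, $a_j$ converges to a critical point $x_j$.

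\emph{Step 4. Restrictions on the limit.} By \eqref{inside}, we may use \eqref{inner} with $J=J_x=\{j;\ x_j=x\}$ whenever this set is nonempty. Since $r_J\to\infty$, the inequality $\dot r_J\le CF^2$ cannot hold for almost all large $t$. It follows that $\Delta f(x)<0$. For the same reason, and for any $J$ as in Step 2,
\begin{equation}\label{no}
E_j/\va_j^2\ \text{ does not tend to }\infty,\quad\text{where }j=j(t)\text{ is the narrowest bubble in }J .
\end{equation}
We apply this with \eqref{dist} in three situations.
\begin{itemize}
\item If $\Omega\ne\{0\}$, then $E_j\ge\va_j^{\tau/2}$. So $\tau\ge4$.
\item If $m\ge2$ and $j$ is the narrowest of all bubbles, then $E_j\gtrsim\va_j^\tau$. So $\tau\ge2$.
\item If $J_x$ has at least two elements and $j$ is the narrowest of them, then $E_j/\va_j^\tau\to\infty$. So $\tau>2$.
\end{itemize}
This proves \eqref{resol} and (ii).

\emph{Step 5. Rates.} Integrating \eqref{inner} for $J=J_x$, as in Step 2, gives the upper bound in (iii). Under the further hypotheses in (iii), we claim that $E_j=o(\va_j^2)$ for every $j$.

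If $m=1$ and $\Omega=\{0\}$, then $E_1=0$; this covers $\tau<2$. Now let the $x_j$ be distinct. If $\tau>4$, then $E_j\lesssim\va_j^{\tau/2}$. If $2<\tau<4$, then $z=0$ and $E_j\lesssim(\max_i\va_i)^\tau$. In this case the lower bound in \eqref{ode-r} shows that $r=\min_ir_i$ satisfies $\dot r\ge ce^{-2r}-CF^2$ almost everywhere. Hence $\va_i^2\lesssim1/t$ for all $i$. By \eqref{lower} all scales are comparable, and the claim follows.

Therefore $\dot r_j=(\gamma(x_j)+o(1))e^{-2r_j}+O(F^2)$. Integrating as before, we get $\lda_j^2/t\to2\gamma(x_j)$.

\emph{Step 6. The case $m=0$.} Now $u(t)$ is precompact in $L^q$. By Proposition \ref{prop:global}, the potentials in $Pu=(Ru^{p-1})u$ are equi-integrable in $L^{n/(2\sigma)}$ as $t\to\infty$. The Brezis-Kato argument bounds $u$ in every $L^s$. Then $Pu-fu^p\to0$ in every $L^s$, again by Proposition \ref{prop:global}. So $u(t)$ approaches $\Omega$ in the Bessel potential space $H^{2\sigma,s}$, and hence uniformly if $s>n/(2\sigma)$. Since $I(u)\geq c$, $\Omega$ consists of positive solutions.

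We conclude by the argument of Simon \cite{Simon}. Let $z\in\Omega$, and let $\Pi$ be the $L^2$ projection onto the kernel of $P-pfz^{p-1}$. Near $z$, the map $\mathcal M(u)=Pu-fu^p+\Pi(u-z)$ is an analytic diffeomorphism from $H^{2\sigma,s}$ to $L^s$, and $\|u-u'\|_{H^{2\sigma}}\lesssim\|\mathcal Mu-\mathcal Mu'\|_2$. So $\bar u=\mathcal M^{-1}\Pi(u-z)$ satisfies $\|u-\bar u\|_{H^{2\sigma}}\lesssim F$. Consequently $\|I'(\bar u)\|_2\lesssim F$ and $|I(u)-I(\bar u)|\lesssim F^2$. The \L ojasiewicz inequality for $I\circ\mathcal M^{-1}$ on the kernel then gives $|I(u)-I(z)|^{1-\theta}\lesssim F$ for some $\theta\in(0,\frac12]$.

On the compact set $\Omega$ the energy equals $\lim I(u(t))$, so one such inequality holds for all large $t$. With \eqref{diss} it yields $\int^\infty F\,\ud t<\infty$. As $\|\partial_tu\|_2\lesssim F$, the set $\Omega$ is a single point. This proves (i).
\end{proof}

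\begin{proof}[Proof of Theorem \ref{thm:3}]
Suppose that $J=J_{x_*}$ has $l\ge2$ elements. Write $\mu,\gamma,\kappa$ for the values at $x_*$, and $|a|$ for the distance from $a$ to $x_*$. At a local maximum $\kappa\le\frac{n-2}n<1$. Fix $\kappa'$ with $1-\frac2\tau<\kappa'<\kappa$.

\emph{Step 1. We have $|a_j|\lesssim\va_j^{\kappa'}$ for $j\in J$.} Let $y_j=\log|a_j|+\kappa'r_j$ and $Y=\max\{0,\max_{j\in J}y_j\}$. Suppose that $Y=y_j>0$ at some large time. Then $\va_j=o(|a_j|)$. If $i\prec j$, then \eqref{inside} gives $|a_i|\ge|a_j|/2$ and $\va_i=o(\va_j)$, and so $y_i>y_j$. This is impossible, so $E_j^{\rm in}=0$. By \eqref{ode-r} and \eqref{ode-a},
\[
\dot y_j\le\big(-\mu+\kappa'\gamma+o(1)\big)\va_j^2-\big(c\kappa'-o(1)\big)E_j+CF^2\le CF^2 .
\]
Thus $\dot Y\le CF^2$ almost everywhere, and $Y$ is bounded.

\emph{Step 2. The bubbles interact too strongly.} Let $\nu=2-(1-\kappa')\tau>0$. By Step 1 and \eqref{dist},
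\begin{equation}\label{strong}
E_{ij}\gtrsim(\va_j/\va_i)^{\tau/2}\,\va_i^{2-\nu}\qquad\text{for distinct }i,j\in J\text{ with }\va_j\le\va_i .
\end{equation}
If $\tau\le4$, this gives $E_{ij}/\va_j^2\gtrsim\va_i^{-\nu}\to\infty$, contrary to \eqref{no}.

Let $\tau>4$. At each time, label the elements of $J$ so that $r_1\le\dots\le r_l$. For a large constant $\Theta$, consider the locally Lipschitz function
\[
L=-r_1+\sum_{j=2}^l\Theta^jr_j .
\]
The indices outside $J$, including $0$, contribute $O(\va_1^{\tau/2})=o(\va_1^2)$ to $E_1$. So \eqref{ode-r} and \eqref{inside} give, for large $t$,
\begin{align*}
-\dot r_1&\le-\frac\gamma2\va_1^2+C\sum_{j\ge2}E_j+CF^2,\\
\dot r_j&\le C\va_2^2-cE_j+C\sum_{i>j}E_i+CF^2\qquad(j\ge2).
\end{align*}
If $\Theta$ is large enough, then almost everywhere
\[
\dot L\le-\frac\gamma2\va_1^2+C_\Theta\va_2^2-E_2+C_\Theta F^2 .
\]
When $C_\Theta\va_2^2>\frac\gamma2\va_1^2$, \eqref{strong} gives $E_2\ge c_\Theta\va_1^{2-\nu}\ge C_\Theta\va_2^2$ for large $t$. Hence $\dot L\le C_\Theta F^2$ in all cases, and $L$ is bounded above. But $L\ge(\Theta^2-1)r_1\to\infty$, a contradiction.
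\end{proof}

\section{Existence of divergent flow lines}\label{sec:exist}

Fix $x_1,\dots,x_m$ as in Theorem \ref{thm:2}, and let
\[
I_*=\frac\sigma n\sum_jf(x_j)^{-\frac{\tau}{2\sigma}} .
\]
In this section $z=0$. The relative heights of the bubbles are unstable, and so are their positions near a saddle point. We control both by a topological shooting argument of Wa\.zewski type. For a centered configuration we measure the heights by $\Gamma_j=h(\xi_j)^{1/p}/A_j$.

\begin{lemma}\label{lem:energy}
There is $\eta_0>0$ with the following property. Let $u_k>0$ be smooth and bounded in $H^\sigma$, with $\|u_k\|^2=\int fu_k^q$. Let $\xi_j^k$ be critical points of $h_{u_k}$ such that $\va_j^k\to0$, $a_j^k\to x_j$, $d(\xi_i^k,\xi_j^k)\to\infty$ for $i\neq j$, and $\|u_k-\sum A_j^kU_{\xi_j^k}\|_q\le\eta_0$.
\begin{itemize}
\item[(a)] If $F(u_k)\to0$, then $\|u_k-\sum A_j^kU_{\xi_j^k}\|\to0$ and $I(u_k)\to I_*$.
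\item[(b)] If $\Gamma_1^k=\dots=\Gamma_m^k$ for all $k$, then $\liminf I(u_k)\ge I_*$.
\end{itemize}
\end{lemma}

\begin{proof}
We may pass to subsequences. Let $v_j$ be the weak limit of $T_{\xi_j^k}u_k$, and let $A_j=\lim A_j^k$. Then $\|v_j-A_j\|_q\le\eta_0$. Also $\int v_j^px=0$, because $H^\sigma$ embeds compactly in $L^p$.

Put $\rho_k=u_k-\sum_jT_{\xi_j^k}^{-1}v_j$. The points $\xi_j^k$ diverge from one another, so the Brezis-Lieb lemma \cite{BL}, applied once for each $j$, gives
\begin{equation}\label{split}
\begin{aligned}
\|u_k\|^2&=\sum_j\|v_j\|^2+\|\rho_k\|^2+o(1),\\
\int fu_k^q&=\sum_jf(x_j)\int v_j^q+\int f|\rho_k|^q+o(1).
\end{aligned}
\end{equation}
Since $\|\rho_k\|_q\lesssim\eta_0$, Sobolev's inequality gives $\int f|\rho_k|^q\le\frac12\|\rho_k\|^2$ for small $\eta_0$.

(a) Here $v_j$ is a nonzero nonnegative solution of $Pv_j=f(x_j)v_j^p$. So $v_j=A_jU_\zeta$ for some $\zeta$, by \cite{CLO}. The condition $\int v_j^px=0$ and \eqref{Phi} force $\zeta=o$. Subtracting the two identities \eqref{split} now gives $\|\rho_k\|\to0$, and (a) follows.

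(b) The common value $\Gamma^k$ is $1+O(\eta_0)$, and $I(u_k)\ge I(u_k/\Gamma^k)$. We apply the preceding splitting to $u_k/\Gamma^k$, with $C\eta_0$ in place of $\eta_0$. Then $v_j=A_j(1+\psi)$, where
\[
\|\psi\|_q\lesssim\eta_0,\qquad\int(1+\psi)^p=1,\qquad\int(1+\psi)^px=0 .
\]
Thus the components of $\psi$ of degrees $0$ and $1$ are $O(\|\psi\|_q^2)$. The remaining eigenvalues of $P$ exceed $p$. Hence, for small $\eta_0$,
\[
\frac12\|v_j\|^2-\frac{f(x_j)}q\int v_j^q=A_j^2\Big(\frac\sigma n+\frac12\|\psi\|^2-\frac p2\int\psi^2+O\big(\|\psi\|_q^{\min\{3,q\}}\big)\Big)\ge\frac\sigma nA_j^2 .
\]
The contribution of $\rho_k$ to the energy is nonnegative, so (b) follows from \eqref{split}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
We start the flow at a large time $t_0$, and $o(1)$ now refers to $t_0\to\infty$. Small constants $\eta$, $\varrho$, $\delta$ will be chosen in this order, and $t_0$ last.

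\emph{Step 1. Coordinates.} Let $\gamma_j=\gamma(x_j)$, and regard $a_j$ as a vector in normal coordinates at $x_j$. If $x_j$ is repeated in the list, put $\kappa_j=\kappa(x_j)$ and $b_j=4j\,\mathbf e$. Here $\mathbf e$ is a unit eigenvector of $-\nabla^2f(x_j)$ for the eigenvalue $\mu(x_j)$, depending only on the point. If $x_j$ is not repeated, fix $0<\kappa_j<\min\{1,\kappa(x_j)\}$ and put $b_j=0$. Define
\[
\vartheta_j=\frac{\lda_j^2}{2\gamma_jt}-1,\qquad B_j=t^{\kappa_j/2}a_j-b_j,\qquad L_j=\frac12\Big(\frac{\nabla^2f(x_j)}{\gamma_j}+\kappa_j\Big).
\]
Split $B_j=B_j^-+B_j^+$ according to the negative and positive eigenspaces of $\nabla^2f(x_j)$, and put $B^+=(B_1^+,\dots,B_m^+)$. We have $L_jb_j=0$. Also $L_j\le0$ on the negative space and $L_j\ge\kappa_j/2$ on the positive space. Finally, let
\[
D=\Big\|u^{q/2}-\Big(\sum_jA_jU_{\xi_j}\Big)^{q/2}\Big\|_2 .
\]
It satisfies $\|u-\sum A_jU_{\xi_j}\|_q\le D^{2/q}$, and $D\lesssim\|u-\sum A_jU_{\xi_j}\|_q$ when $\|u\|_q$ is bounded.

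We call the solution \emph{admissible} at time $t\ge t_0$ if it has a centered configuration with
\[
D\le\eta,\qquad|\vartheta_j|\le\tfrac12,\qquad|B_j|\le\tfrac32\quad\text{for all }j .
\]
For an admissible solution, $\va_j\asymp t^{-1/2}$. If $x_i=x_j$ with $i\neq j$, then $|a_i-a_j|\asymp t^{-\kappa_j/2}$, so $E_{ij}\asymp t^{-(1-\kappa_j)\tau/2}$. If $x_i\ne x_j$, then $E_{ij}\asymp t^{-\tau/2}$. By the hypotheses of the theorem, there is therefore $\nu\in(0,\frac14]$ with $\nu\le\min_j\kappa_j/2$ such that
\[
E_j\lesssim t^{-1-\nu}.
\]
We fix $\eta$ so small that, for large $t_0$, Lemmas \ref{lem:ode} and \ref{lem:energy} apply to admissible solutions. Then \eqref{ode-r} and \eqref{ode-a} become
\begin{equation}\label{sys}
\frac{\ud}{\ud t}(t\vartheta_j)=O(t^{-\nu}+tF^2),\qquad\dot B_j=\frac{L_jB_j}t+O\Big(\frac{|\vartheta_j|+t^{-\nu}}t+F^2\Big).
\end{equation}

\emph{Step 2. Initial data.} Let $\mathbb D$ be the set of pairs $(\beta,b^+)$ such that $\beta\in\R^m$, $\sum\beta_j=0$, $|\beta|\le\varrho$, and $b^+$ lies in the product of the positive eigenspaces with $|b^+|\le\frac{11}{10}$. Let $\xi_j^0$ be the points with $\vartheta_j=0$, $B_j^-=0$ and $B^+=b^+$ at time $t_0$. Let $u(t_0)$ be the multiple of $\sum e^{\beta_j}A_j^0U_{\xi_j^0}$ which satisfies the constraint in \eqref{flow}.

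As in Lemma \ref{lem:center}, $h$ has critical points $\xi_j(t_0)$ within distance $o(1)$ of $\xi_j^0$. So at time $t_0$, uniformly on $\mathbb D$,
\begin{equation}\label{init}
\vartheta_j=o(1),\qquad B_j^-=o(1),\qquad B^+=b^++o(1),\qquad\pi(\log\Gamma_j)_j=\beta+o(1),
\end{equation}
where $\pi$ is the orthogonal projection of $\R^m$ onto $\{\sum\beta_j=0\}$. We fix $\varrho$ so small that $D(t_0)\le\eta/4$ for large $t_0$.

With $\omega_j=f(x_j)^{-\tau/(2\sigma)}$,
\[
I(u(t_0))=\frac\sigma n\Big(\sum\omega_je^{2\beta_j}\Big)^{\frac n{2\sigma}}\Big(\sum\omega_je^{q\beta_j}\Big)^{-\frac\tau{2\sigma}}+o(1).
\]
By H\"older's inequality the main term is at most $I_*$, with equality only for $\beta=0$. We require $\delta$ to be so small that it is at most $I_*-2\delta$ when $|\beta|=\varrho$. Define
\[
Q=|B^+|^2+\frac{I_*-I(u)}{\delta}.
\]
Then $Q(t_0)>1$ on $\partial\mathbb D$.

\emph{Step 3. The solution remains admissible as long as $Q\le1$.} Consider an interval $[t_0,t_1]$ on which it is admissible and $Q\le1$. There $I_*-\delta\le I(u)\le I_*+o(1)$. Hence $|B^+|\le1+o(1)$ and, by \eqref{diss}, $\int_{t_0}^{t_1}F^2\lesssim\delta$. The first equation in \eqref{sys} gives
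\begin{equation}\label{theta}
|\vartheta_j(t)|\le\frac{t_0}t|\vartheta_j(t_0)|+Ct^{-\nu}+\frac Ct\int_{t_0}^tt'F(t')^2\,\ud t' .
\end{equation}
By \eqref{init} and Fubini's theorem,
\[
\sup_{[t_0,t_1]}|\vartheta_j|+\int_{t_0}^{t_1}\frac{|\vartheta_j|}t\,\ud t\lesssim\delta+o(1).
\]
The second equation in \eqref{sys} then gives $|B_j^-|\lesssim\delta+o(1)$. The implicit constants do not depend on $\delta$.

By \eqref{flow} and Lemma \ref{lem:ode}, $|\dot D|\lesssim F+F^2$. By Lemma \ref{lem:energy}(a), there is $c_\eta>0$ such that, for large $t_0$, $F\ge c_\eta$ whenever $\eta/2\le D\le\eta$. Passing from $D=\eta/2$ to $D=\eta$ would thus require $\int F^2\ge c_\eta'>0$, which is impossible for small $\delta$.

So for small $\delta$ and large $t_0$ all the inequalities defining admissibility remain strict. The centers then continue by the implicit function theorem, and the assertion follows.

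\emph{Step 4. We have $\dot Q>0$ when $Q$ first equals $1$.} By \eqref{diss}, \eqref{sys} and Step 3,
\[
\dot Q\ge\frac{c|B^+|^2-C(\delta+o(1))}t+\Big(\frac{c_*}\delta-C\Big)F^2 .
\]
If $|B^+|^2\ge\frac12$, this is positive for small $\delta$ and large $t_0$. Otherwise $I(u)\le I_*-\delta/2$. Then $F\ge c_\delta>0$ by Lemma \ref{lem:energy}(a), and again $\dot Q>0$ for large $t_0$.

\emph{Step 5. Shooting.} Let $T=\inf\{t\ge t_0;\ Q(t)\ge1\}$, and suppose that $T<\infty$ at every point of $\mathbb D$. By Steps 3 and 4 and continuous dependence on the data, $T$ is continuous on $\mathbb D$. So the map
\[
\Psi(\beta,b^+)=\big(\pi(\log\Gamma_j)_j,\ B^+\big)\big|_{t=T}
\]
is continuous. On $\partial\mathbb D$ we have $T=t_0$, so $\Psi$ is $o(1)$-close to the identity there by \eqref{init}. By degree theory $\Psi$ has a zero. (This is trivial if $\mathbb D$ is a point.) At such a zero, all $\Gamma_j$ are equal and $B^+=0$ at time $T$. Since $Q(T)\ge1$, we get $I(u(T))\le I_*-\delta$. For large $t_0$ this contradicts Lemma \ref{lem:energy}(b).

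Hence $T=\infty$ for some initial datum, and the corresponding solution is admissible for all $t\ge t_0$. In particular $a_j(t)\to x_j$ and $d(\xi_i,\xi_j)\to\infty$ for $i\neq j$. By \eqref{theta} and \eqref{diss}, $\vartheta_j\to0$, that is, $\lda_j^2/t\to2\gamma(x_j)$. Finally, $F\to0$ by Proposition \ref{prop:global}, so Lemma \ref{lem:energy}(a) gives \eqref{resol} with $\Omega=\{0\}$. A translation in time completes the proof.
\end{proof}

\end{document}
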